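\documentclass{article}

\usepackage{proof}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mlemma}[theorem]{Main Lemma}

\newcommand{\bprf}{\noindent{\bf Proof}.\hspace{2mm}}
\newcommand{\eprf}{\hspace*{\fill} $\Box$\medskip}
\newcommand{\SBL}{{\sf SBL}}
\newcommand{\G}{{\sf G}}
\newcommand{\case}[1]{\medskip\noindent{\bf Case #1}.}
\newcommand{\cmd}[2]{\langle #1,#2\rangle}

\title{Cut-elimination for {\sf SBL} without ordinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We define a cut-elimination procedure for Arai's second-order calculus $\SBL$ by three local
rewriting rules. Its termination follows from the soundness of $\SBL$ and one induction on formulas.
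\end{abstract}

\section{Introduction}

Let $\SBL$ denote the second-order sequent calculus which T. Arai \cite{Arai16} introduced as a
logical counterpart of the arithmetic with $\Pi^1_2$-Separation and Bar Induction. The main theorem of
\cite{Arai16} states that there is a rewriting procedure on $\SBL$-derivations whose iteration always
reaches a cut-free derivation. It is proved there in the manner of G. Takeuti \cite{Takeuti87}. The
problem is reduced to first-order end-sequents, derivations are embedded in a stratified calculus,
and an ordinal below $\psi_{\Omega_1}\varepsilon_{I+1}$ is shown to decrease in each of fourteen cases.

When comprehension is unrestricted, proofs without ordinals have long been known. W. Tait
\cite{Tait66}, M. Takahashi \cite{Takahashi} and D. Prawitz \cite{Prawitz} extend a semivaluation of
K. Sch\"utte \cite{Schuette60} to a model, and J.-Y. Girard \cite{Girard} uses reducibility
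candidates; see also \cite{Arai17}. These results do not cover $\SBL$ as they stand, because the
cut-free derivations they provide may violate its side conditions.

The work closest to ours is that of P. P\"appinghaus \cite{Paeppinghaus}, for which we rely on the
accounts in \cite{Arai16,Terui}. Two ideas are due to him. A cut can be \emph{absorbed} into a
suitable false second-order formula (compare \cite{BBK}), and such a formula can be substituted for
set variables as a \emph{joker}. His joker translation reduces cut-eliminability to the case of
first-order end-sequents. Together with the completeness theorem for first-order logic, this is the
shortest earlier route we know to the existence of cut-free $\SBL$-derivations.

In this paper we put the two ideas directly into Sch\"utte's search tree. One fixed formula $J$ is
used as the instance of every second-order existential quantifier. If $J$ itself turns up on a branch,
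it absorbs the cuts above it. If it never does on an infinite branch, the branch is falsified in a
structure whose second-order quantifiers range over \emph{all} sets, and this contradicts soundness.
We need no translation, no reduction to first-order sequents, no auxiliary calculus and no
construction of a second-order domain. The resulting procedure is primitive recursive, and each of its
steps is an $\SBL$-derivation.

Since no ordinals are assigned, we prove the theorem of \cite{Arai16} but not the ordinal bound which
its proof there also gives. Moreover one of our rules is a step of proof search, governed by the
conclusion of a cut rather than by the cut formula. For readers who want Gentzen's own reductions, we
add a second procedure which involves no search.

In section \ref{sect:SBL} we recall $\SBL$ and state the theorem. A remark there answers a question
of \cite{Arai16} in the negative. In section \ref{sect:r} the procedure is defined and its
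termination is derived from Main Lemma \ref{mlem}, which is proved in section \ref{sect:proof}. This
completes the proof. The supplementary section \ref{sect:G} contains the second procedure.

\section{The logic calculus $\SBL$}\label{sect:SBL}

The language is countable and effectively given. It has function symbols, individual constants
including $c$, unary relation symbols including $R$, free variables $a,\ldots$ and $U,V,\ldots$ of
first and second order, and bound variables $x,\ldots$ and $X,Y,\ldots$. Second-order variables are
unary. The letter $T$ ranges over relation symbols and second-order free variables. Formulas are
built from the \emph{prime} formulas $Tt,\lnot Tt$ by $\lor,\land$ and quantifiers of both orders,
and $\lnot A$ is defined by de Morgan's laws. Formulas which differ only in the names of bound
variables are identified.

Let $A$ be a formula with a distinguished variable $x$, which need not occur in it. Then $F[A/X]$
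arises from $F$ by putting $A[t/x]$ for $Xt$ and $\lnot A[t/x]$ for $\lnot Xt$. We write $A\subset B$
for $\forall x(\lnot A\lor B)$, and $A\subset X\subset B$ for $A\subset X\land X\subset B$. A
\emph{sequent} is a finite set of formulas.

\begin{definition}{\rm
$\Pi^1_2$ and $\Sigma^1_2$ are the least classes which contain the prime formulas, are closed under
$\lor,\land$ and first-order quantifiers, and satisfy the following.
\begin{enumerate}
\item $\Pi^1_2$ is closed under $\forall X$, and $\Sigma^1_2$ under $\exists X$.
\item If $A$ is in both classes and $U$ does not occur in the scope of a second-order quantifier in
$A$, then $\exists X A[X/U]\in\Pi^1_2$ and $\forall X A[X/U]\in\Sigma^1_2$.
\end{enumerate}
A formula in both classes is \emph{isolated}.
}\end{definition}

\begin{definition}{\rm
The \emph{axioms} of $\SBL$ are the sequents $\Gamma,\lnot L,L$ with $L$ prime. The rule $(cut)$
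infers $\Gamma,\Delta$ from $\Gamma,\lnot C$ and $C,\Delta$. Every other rule has a lower sequent
$\Gamma$ containing its main formula, and an upper sequent $\Gamma,B$ for each minor formula $B$:
\[
\begin{array}{llll}
\mbox{rule} & \mbox{main} & \mbox{minor} & \mbox{condition}\\ \hline
(\lor) & A_0\lor A_1 & A_i & i=0\mbox{ or }i=1\\
(\land) & A_0\land A_1 & A_0\mbox{ and }A_1 & \\
(\exists_1) & \exists xF & F[t/x] & \\
(\forall_1) & \forall xF & F[a/x] & a\mbox{ not in }\Gamma\\
(\exists_2) & \exists XF & F[T/X] & \\
(\forall_2) & \forall XF & F[U/X] & U\mbox{ not in }\Gamma\\
(BI)_1 & \exists XF & F[A/X] & \exists XF\mbox{ isolated}\\
(BI)_2 & \exists XF & F[A/X] & A\mbox{ isolated}\\
(\Pi^1_2\mbox{-Sep}) & \exists X(A\subset X\subset B) & A\subset B & A\in\Pi^1_2,\ B\in\Sigma^1_2
\end{array}
\]
}\end{definition}

\begin{theorem}\label{th:main}
There is a primitive recursive rewriting procedure $r$ such that, for every $\SBL$-derivation $P$,
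$r(P)$ is an $\SBL$-derivation of the same sequent and some iterate $r^{(n)}(P)$ is cut-free.
\end{theorem}

Let $P$ derive $\Gamma$, and let $\Lambda$ be a sequent. The \emph{weakening} $P*\Lambda$ is obtained
by renaming the eigenvariables of $P$ away from $\Lambda$, in some fixed way, and adding $\Lambda$ to
every sequent. It derives $\Gamma,\Lambda$, and it has the same height and the same last rule as $P$.

A \emph{structure} interprets the symbols and the free variables over a non-empty domain.
Second-order quantifiers range over all subsets of the domain.

\begin{proposition}\label{prp:sound}
In any structure, every derivable sequent contains a true formula.
\end{proposition}
\bprf
By induction on derivations. For $(BI)_1$, $(BI)_2$ and $(\Pi^1_2\mbox{-Sep})$, if the minor formula
is true, then the set defined by $A$ witnesses the main formula. The other rules are treated as in
first-order logic.
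\eprf

\noindent{\bf Remark}.
Arai \cite{Arai16} asks whether cuts can be eliminated within the calculus $\SBL_1$ which lacks
$(BI)_2$. They cannot. Let $E\equiv\exists X\forall Y(Xc\lor Yc)$. The isolated formula $\exists X\,Xc$
follows from $Rc\lor\lnot Rc$ by $(BI)_1$, and the sequent $\forall X\lnot Xc,E$ is derived by
$(\lor),(\forall_2),(\exists_2),(\forall_2)$. So $\SBL_1$ derives $E$ with one cut. But $E$ is not
isolated, since $X$ occurs in the scope of $\forall Y$, and it is not a main formula of
$(\Pi^1_2\mbox{-Sep})$. Hence a cut-free $\SBL_1$-derivation of $E$ could contain only $E$ and
formulas $\forall Y(Tc\lor Yc)$, $Tc\lor Vc$, $Tc$. No axiom consists of such formulas.

\section{The rewriting procedure}\label{sect:r}

Let
\[
J:\equiv\exists X(Xc\land\lnot Xc).
\]
This formula is closed and isolated. So it may be the main formula of a $(BI)_1$, and it may be the
formula substituted in a $(BI)_2$.

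\begin{definition}{\rm
The \emph{components} of $A_0\lor A_1$ and of $A_0\land A_1$ are $A_0,A_1$. Those of $\exists xF$ and
of $\forall xF$ are the formulas $F[t/x]$, and those of $\forall XF$ are the formulas $F[U/X]$. The
only component of $\exists XF$ is $F[J/X]$.

A \emph{demand} is one of the following conditions on a set $H$ of formulas.
\begin{enumerate}
\item ``If $A\in H$, then $B\in H$'', where the outermost symbol of $A$ is $\lor$ or $\exists$, and $B$
is a component of $A$.
\item ``If $A\in H$, then some component of $A$ is in $H$'', where the outermost symbol of $A$ is
$\land$ or $\forall$.
\end{enumerate}
We list the demands as $d_0,d_1,\ldots$ in the order of their G\"odel numbers.
}\end{definition}

Suppose that a sequent $\Theta$ violates a demand $d$. Then there is an inference $I(\Theta,d)$ with
lower sequent $\Theta$ and main formula $A$ such that
\begin{equation}\label{eq:met}
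\mbox{every set which includes an upper sequent of $I(\Theta,d)$ satisfies $d$.}
\end{equation}
For a demand of the first kind take $(\lor)$, $(\exists_1)$ or $(BI)_2$ with the minor formula $B$.
For the second kind take $(\land)$, or else $(\forall_1)$ or $(\forall_2)$ with the first variable not
in $\Theta$ as eigenvariable.

\begin{definition}\label{df:r}{\rm
$r(P)$ is defined by recursion on $P$. If $P$ is an axiom, then $r(P)=P$. If the last inference of $P$
is not a cut, we keep it and apply $r$ to its immediate subderivations. Now let $P$ end with a cut,
whose upper sequents $\Gamma,\lnot C$ and $C,\Delta$ are derived by $P_0$ and $P_1$, and let
$\Theta=\Gamma\cup\Delta$. We use the first of the following rules which applies.
\begin{description}
\item[Closure.] If $\Theta$ is an axiom, then $r(P)$ is this axiom.
\item[Absorption.] If $J\in\Theta$, put $\Lambda=\Theta\cup\{C\land\lnot C\}$ and let $r(P)$ be
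\[
\infer[(BI)_1]{\Theta}{
 \infer[(\land)]{\Theta,C\land\lnot C}{
  \infer*[P_1*\Lambda]{\Lambda,C}{}
  &\qquad
  \infer*[P_0*\Lambda]{\Lambda,\lnot C}{}
 }
}
\]
where the main formula of the $(BI)_1$ is $J$, and $C$ is substituted for $X$.
\item[Expansion.] If $\Theta$ violates a demand, let $d$ be the first one it violates. Then $r(P)$ ends
with $I(\Theta,d)$, and each upper sequent $\Theta,B$ is derived by $P*\{B\}$.
\end{description}
If no rule applies, put $r(P)=P$.
}\end{definition}

Thus $r$ rewrites the lowest cuts of $P$, and $r(P)$ is an $\SBL$-derivation of the same sequent. The
search for $d$ is bounded. Indeed a formula of $\Theta$ gives rise to at most two demands unless it has
the form $\exists xF$, and if a demand for $\exists xF$ is violated, then so is the one with
$B\equiv F[a/x]$ for the first $a$ not in $\Theta$. Hence $r$ is primitive recursive.

We say that $P$ \emph{terminates} if some $r^{(n)}(P)$ is cut-free. Since $r$ fixes cut-free
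derivations, $P$ terminates iff $r(P)$ does. Also, a derivation which does not end with a cut
terminates iff all of its immediate subderivations do.

\begin{proposition}\label{prp:abs}
If $J$ is in the end-sequent of $P$, then $P$ terminates, and no expansion is used.
\end{proposition}
\bprf
By induction on the height of $P$. If $P$ does not end with a cut, its immediate subderivations have
$J$ in their end-sequents. If it does, then $r(P)$ is an axiom, or it is obtained by $(\land)$ and
$(BI)_1$ from $P_1*\Lambda$ and $P_0*\Lambda$. These have smaller height than $P$, and $J\in\Lambda$.
\eprf

The theorem is a consequence of the following.

\begin{mlemma}\label{mlem}
Let $H$ be a set of formulas which satisfies every demand, and contains neither $J$ nor a pair
$\lnot L,L$ of prime formulas. Then there is a structure in which every formula of $H$ is false.
\end{mlemma}

\noindent{\bf Proof} of Theorem \ref{th:main}.
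Suppose that some derivation does not terminate. One of least height, say $Q_0$, ends with a cut. We
construct non-terminating derivations $Q_n$, each ending with a cut, whose end-sequents form a chain
$\Theta_0\subset\Theta_1\subset\cdots$.

Let $Q_n$ be given. As it does not terminate, $\Theta_n$ is not an axiom, and $J\notin\Theta_n$ by
Proposition \ref{prp:abs}. If $\Theta_n$ satisfies every demand, put $Q_{n+1}=Q_n$. Otherwise $r(Q_n)$
is an expansion, and one of its immediate subderivations does not terminate. We take it as $Q_{n+1}$.
It is a weakening of $Q_n$, so it ends with a cut.

The set $H=\bigcup_n\Theta_n$ contains neither $J$ nor a pair $\lnot L,L$. Suppose that it violates
$d_k$. Then $\Theta_n$ violates $d_k$ for all large $n$, and at each of these stages one of
$d_0,\ldots,d_k$ is treated by an expansion. But by (\ref{eq:met}) no demand is treated twice. So $H$
satisfies every demand. By Main Lemma \ref{mlem} all formulas of the derivable sequent $\Theta_0$ are
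false in some structure, contrary to Proposition \ref{prp:sound}.
\eprf

\section{Proof of Main Lemma \ref{mlem}}\label{sect:proof}

Observe first that $\lnot J\equiv\forall X(\lnot Xc\lor Xc)$ is not in $H$ either. Otherwise the
demands would put $\lnot Uc\lor Uc$ into $H$ for some $U$, and then both $\lnot Uc$ and $Uc$.

The domain of our structure is the set of terms. Constants, function symbols and first-order free
variables are interpreted so that every term denotes itself. Each $T$ denotes the set
$\{t:\lnot Tt\in H\}$.

Let $F$ be a formula in which distinct second-order bound variables $X_1,\ldots,X_n$ are allowed to
occur unbound, and put $F^J\equiv F[J/X_1,\ldots,J/X_n]$. We show that
\begin{equation}\label{eq:truth}
F^J\in H\ \Rightarrow\ F(S_1,\ldots,S_n)\mbox{ is false for all sets $S_1,\ldots,S_n$ of terms.}
\end{equation}
The lemma is the case $n=0$. We use induction on the number of connectives $\lor,\land$ and
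quantifiers in $F$ (not in $F^J$), for all $n$ at once. Assume $F^J\in H$, and fix
$\vec S=S_1,\ldots,S_n$.

\case{1} $F$ is $X_it$ or $\lnot X_it$.
Then $F^J$ is $J$ or $\lnot J$, so this case does not occur.

\case{2} $F$ is $Tt$ or $\lnot Tt$.
If $\lnot Tt\in H$, then $Tt$ is true by definition. If $Tt\in H$, then $\lnot Tt\notin H$, so $Tt$ is
false.

\case{3} $F$ is $G_0\lor G_1$ or $\exists xG$.
Then $H$ contains both $G_i^J$, or $G[t/x]^J$ for all $t$, respectively. By the induction hypothesis
both $G_i$, or all $G[t/x]$, are false at $\vec S$. Hence so is $F$.

\case{4} $F$ is $G_0\land G_1$, $\forall xG$ or $\forall XG$.
Then $H$ contains $B^J$ for some $B$ of the form $G_i$, $G[t/x]$ or $G[U/X]$, respectively. By the
induction hypothesis $B$ is false at $\vec S$. Hence so is $F$.

\case{5} $F$ is $\exists XG$, with $X$ distinct from the $X_i$.
Then $H$ contains $G[J/X_1,\ldots,J/X_n,J/X]$. By the induction hypothesis for $G$, with $n+1$
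variables, $G(\vec S,S)$ is false for every set $S$. Hence $F(\vec S)$ is false.

\medskip
This proves Main Lemma \ref{mlem}, and with it Theorem \ref{th:main}.
\eprf

\noindent{\bf Remark}.
Cut-elimination for $\SBL$ implies the 1-consistency of $\Pi^1_2$-Separation with Bar Induction
\cite{Arai16}, so a strong principle has to be used somewhere. Here it is used in Proposition
\ref{prp:sound}, for the inferences $(BI)_1$, $(BI)_2$ and $(\Pi^1_2\mbox{-Sep})$ of the given
derivation, in one countable structure.

\section{Gentzen's reductions}\label{sect:G}

This section is not needed for Theorem \ref{th:main}. It gives a second terminating procedure, which
performs the usual reductions on cut formulas. Like the procedure of \cite{Arai16}, it runs in an
auxiliary calculus and then returns to $\SBL$. The ingredients are known. The notation comes from
P.-L. Curien and H. Herbelin \cite{CH}. The termination argument is the method of symmetric candidates
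of F. Barbanera and S. Berardi \cite{BB}, which M. Parigot \cite{Parigot} extended to second order. The
return to $\SBL$ is again P\"appinghaus' joker.

Let $\G$ be $\SBL$ with $(\exists_2),(BI)_1,(BI)_2,(\Pi^1_2\mbox{-Sep})$ replaced by a single rule
$(BI)$, which has main formula $\exists XF$, minor formula $F[A/X]$ and no side condition. By induction
on $A$, each sequent $\Gamma,\lnot A,A$ has a cut-free $\G$-derivation. So $(\Pi^1_2\mbox{-Sep})$ can
be simulated by $(\land)$ and $(BI)$, using $A\subset A\land A\subset B$. In this way every
$\SBL$-derivation becomes a $\G$-derivation.

\begin{definition}{\rm
From \emph{labels} $p,q,\ldots$ we build \emph{commands} $D$, \emph{abstractions} $m$ and
\emph{expressions} $e$:
\[
D::=\cmd{e}{e'},\qquad m::=\mu p.D,\qquad
e::=p\mid m\mid{\lor_i}(m)\mid{\land}(m_0,m_1)\mid\exists(m)\mid\forall(m).
\]
Here $\mu$ binds $p$, and $\cmd{e}{e'}$ is identified with $\cmd{e'}{e}$. Expressions of the last four
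forms are \emph{introductions}. For a finite set $\Gamma$ of distinctly labelled formulas $p:A$, the
\emph{typings} $D\vdash\Gamma$ and $e\vdash\Gamma;A$ are generated as follows.
\[
\begin{array}{ll}
p\vdash\Gamma;\lnot A & \mbox{if }(p:A)\in\Gamma\\
\mu p.D\vdash\Gamma;A & \mbox{if }D\vdash\Gamma,p:A\\
\cmd{e}{e'}\vdash\Gamma & \mbox{if }e\vdash\Gamma;A\mbox{ and }e'\vdash\Gamma;\lnot A\\
{\lor_i}(m)\vdash\Gamma;A_0\lor A_1 & \mbox{if }m\vdash\Gamma;A_i\\
{\land}(m_0,m_1)\vdash\Gamma;A_0\land A_1 & \mbox{if }m_i\vdash\Gamma;A_i\mbox{ for }i=0,1\\
\exists(m)\vdash\Gamma;\exists vF & \mbox{if }m\vdash\Gamma;F[w/v]\\
\forall(m)\vdash\Gamma;\forall vF & \mbox{if }m\vdash\Gamma;F[u/v]\mbox{, with $u$ not in $\Gamma,\forall vF$}
\end{array}
\]
The variable $v$ has either order, $u$ is a free variable of the same order, and $w$ is accordingly a
term or an arbitrary formula. The \emph{reduction steps} are
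\[
\cmd{\mu p.D}{e}\to D[e/p],\qquad
\cmd{{\lor_i}(m)}{{\land}(m_0,m_1)}\to\cmd{m}{m_i},\qquad
\cmd{\exists(m)}{\forall(m')}\to\cmd{m}{m'}.
\]
In addition, if $e$ is an introduction, a step in the body $D$ of an argument $\mu q.D$ of $e$ counts
as a step of $\cmd{p}{e}$.
}\end{definition}

A $\G$-derivation is written as a typed command. An axiom is $\cmd{p}{q}$, a cut is
$\cmd{\mu p.D}{\mu q.D'}$, and any other inference is $\cmd{p}{e}$, where $p$ labels the main formula
and $e$ is an introduction. The first reduction moves a cut up to the places where its cut formula is
used, and the other two are Gentzen's principal reductions.

Each step transforms a typing into a typing with the same $\Gamma$. In the first reduction we put the
typing of $e$ for each use of $p$. In the third we substitute $w$ for the eigenvariable $u$, which is
legitimate as $(BI)$ has no side condition. A typed command which admits no step is built from
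commands $\cmd{p}{q}$ and $\cmd{p}{e}$ with introductions $e$ only. After expanding the sequents
$\Gamma,\lnot A,A$ at its leaves, it is a cut-free $\G$-derivation.

\begin{lemma}\label{lem:norm}
No infinite sequence of steps starts from a typed command.
\end{lemma}
\bprf
Let $N$ be the set of commands, typed or not, from which no infinite sequence starts, and let $K$ be
the set of labels. For sets $\alpha,\beta$ of expressions write $\alpha\perp\beta$ if
$\cmd{e}{e'}\in N$ for all $e\in\alpha$ and $e'\in\beta$, and put
\[
\alpha^\circ=\{\mu p.D: D[e/p]\in N\mbox{ for all }e\in\alpha\}.
\]
A \emph{candidate} is a pair $(\alpha,\beta)$ with $\alpha\perp\beta$, $K\cup\beta^\circ\subset\alpha$
and $K\cup\alpha^\circ\subset\beta$. If $\mu q.D$ lies in either half of a candidate, then
$\cmd{\mu q.D}{q}\in N$, and hence $D\in N$.

Let $\mathcal V\perp\mathcal W$ be sets of introductions, each argument of which lies in a half of
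some candidate. Let $\alpha$ be the least fixed point of the monotone map
$\alpha\mapsto K\cup\mathcal V\cup(K\cup\mathcal W\cup\alpha^\circ)^\circ$, and let
$\beta=K\cup\mathcal W\cup\alpha^\circ$. We claim that $[\mathcal V,\mathcal W]:=(\alpha,\beta)$ is a
candidate. Only $\cmd{e}{e'}\in N$, for $e\in\alpha$ and $e'\in\beta$, needs checking. If $e$ or $e'$
is an abstraction, every step leads into $N$ by the definition of $^\circ$. Two labels admit no step,
and two introductions are covered by $\mathcal V\perp\mathcal W$. For a label and an introduction, all
steps take place in the bodies of the arguments, which are in $N$. In particular a candidate exists,
namely $[\emptyset,\emptyset]$.

Let $\rho$ assign candidates to the relation symbols and to all second-order variables. We define a
candidate $(|A|_\rho,|\lnot A|_\rho)$ by recursion on $A$. For $A\equiv Tt$ it is $\rho(T)$, and for
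$A\equiv Xt$ it is $\rho(X)$. Otherwise one of $A,\lnot A$ has a form listed below. If it is $A$, we
take $[\mathcal V,\mathcal W]$, where $\mathcal C$ ranges over candidates and
\[
\begin{array}{lll}
A & \mathcal V & \mathcal W\\ \hline
A_0\lor A_1 & \{{\lor_i}(m): i<2,\ m\in|A_i|_\rho\} &
 \{{\land}(m_0,m_1): m_i\in|\lnot A_i|_\rho\ (i<2)\}\\
\exists xF & \{\exists(m): m\in|F|_\rho\} & \{\forall(m): m\in|\lnot F|_\rho\}\\
\exists XF & \{\exists(m): m\in\bigcup_{\mathcal C}|F|_{\rho[X:=\mathcal C]}\} &
 \{\forall(m): m\in\bigcap_{\mathcal C}|\lnot F|_{\rho[X:=\mathcal C]}\}
\end{array}
\]
In each line $\mathcal V\perp\mathcal W$, since the only available step leads to a command whose two
sides lie in opposite halves of one candidate. Induction on $F$ gives
\begin{equation}\label{eq:subst}
|F[t/x]|_\rho=|F|_\rho,\qquad |F[A/X]|_\rho=|F|_{\rho[X:=(|A|_\rho,|\lnot A|_\rho)]}.
\end{equation}

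Let $\theta$ substitute expressions for labels, with $\theta(p)\in|\lnot B|_\rho$ for all
$(p:B)\in\Gamma$. We show by induction on typings, for all such $\rho$ and $\theta$, that
\[
D\vdash\Gamma\ \Rightarrow\ D\theta\in N,\qquad\qquad
e\vdash\Gamma;A\ \Rightarrow\ e\theta\in|A|_\rho .
\]
For labels this is the assumption, and for commands it follows from $|A|_\rho\perp|\lnot A|_\rho$. For
$\mu p.D$, extend $\theta$ by an arbitrary value in $|\lnot A|_\rho$ at $p$. The induction hypothesis
then gives $(\mu p.D)\theta\in|\lnot A|_\rho^\circ\subset|A|_\rho$. For introductions use the table and
(\ref{eq:subst}). In the case of $\forall XF$ with eigenvariable $U$, the induction hypothesis is
applied to every $\rho[U:=\mathcal C]$, which is allowed as $U$ does not occur in $\Gamma$.

The identity substitution is admissible as $\theta$, so every typed command is in $N$.
\eprf

It remains to restore the side conditions. An \emph{image} of a formula is obtained by replacing some,
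possibly none, of its subformula occurrences by $J$ or $\lnot J$.

\begin{lemma}\label{lem:back}
Let $P$ be an $\SBL$-derivation of $\Theta$, and $Q$ a cut-free $\G$-derivation of $\Gamma$. If a
sequent $\Lambda\supset\Theta$ contains an image of each formula of $\Gamma$, then we can construct a
cut-free $\SBL$-derivation of $\Lambda$.
\end{lemma}
\bprf
By induction on the height of $Q$. If $J\in\Lambda$, apply Proposition \ref{prp:abs} to $P*\Lambda$. If
$\lnot J\in\Lambda$, derive $\Lambda$ from an axiom by $(\lor),(\lor),(\forall_2)$. Otherwise no
formula of $\Gamma$ has been replaced as a whole. So if $\Gamma$ is an axiom, then so is $\Lambda$. If
$Q$ ends with a rule other than $(BI)$, apply the same rule to the image of its main formula, after
renaming the eigenvariable, if there is one, away from $\Lambda$. The new minor formulas are images of
the old ones, so the induction hypothesis derives the upper sequents. Finally let $Q$ end with a
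$(BI)$ with minor formula $F[A/X]$, and let $\exists XF'\in\Lambda$ be an image of $\exists XF$. Then
$F'[J/X]$ is an image of $F[A/X]$. We derive $\Lambda,F'[J/X]$ by the induction hypothesis and apply
$(BI)_2$.
\eprf

The second procedure is now as follows. Given an $\SBL$-derivation $P$ of $\Theta$, write it as a
typed command and perform steps in any order. By Lemma \ref{lem:norm} this ends with a cut-free
$\G$-derivation of $\Theta$. Lemma \ref{lem:back}, with $\Gamma=\Lambda=\Theta$, turns it into a
cut-free $\SBL$-derivation of $\Theta$. No expansion occurs at any stage.

\end{document}
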